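\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Error-free Interactive Consistency \\ with Near-quadratic Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nodes of a distributed system often need a common record of what each of them has reported, although some nodes may tell different things to different peers. This problem, interactive consistency, can be solved without error if and only if fewer than a third of the $n$ nodes are faulty. At this resilience, the best known error-free protocols send on the order of $n^3$ bits even for one-bit reports, while the lower bound is of order $n^2$. This paper closes the gap up to a polylogarithmic factor. We give a deterministic protocol that tolerates any $t<n/3$ faults, uses no cryptography or setup, and sends $O(n^2L\log n+n^2\log^5n)$ bits for $L$-bit reports. More generally, it carries out $K$ binary agreements with $O(nK\log n+n^2\log^5n)$ bits. The protocol's use of helpers resembles on-demand security from distributed storage, in which a receiver sets its level of protection by choosing how many helpers to hear from. As a consequence, every solvable Byzantine agreement problem on short inputs has near-quadratic communication complexity.
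\end{abstract}

\section{Introduction}\label{sec:intro}
Replicated systems repeatedly collect one item from each node, such as a vote, a reading or a complaint, and then act on the whole collection. The honest nodes must see the same collection, and it must record their own items correctly. Pease, Shostak and Lamport~\cite{PSL} named this task \emph{interactive consistency}. They showed that $n$ nodes can achieve it against $t$ arbitrarily faulty nodes if and only if $n>3t$.

The communication cost of a single agreement is well understood. At $t=\lfloor(n-1)/3\rfloor$, agreeing on one bit takes $\Theta(n^2)$ bits~\cite{DR,BGP,CW}. One agreement per node gives interactive consistency on one-bit inputs with $O(n^3)$ bits. To our knowledge, no error-free protocol at this resilience improves on that order, and no lower bound exceeds $\Omega(n^2)$.

Two natural shortcuts fail, as small examples show. The first is to agree once on the entire vector of reports. Take $n=4$, and let a faulty node report $0$ to one peer and $1$ to the other two. The honest nodes now hold different vectors. An agreement protocol may then output anything, and the honest reports are lost. The second shortcut is to delegate the work to small committees. Take $n=3t+1$, and form $t$ committees of three nodes. With one fault in each, no committee is able to agree. Larger committees have the same defect, since the fraction of faults in a sample may slightly exceed a third. Committee-based protocols therefore usually give up a constant fraction of their resilience.

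Our use of helpers resembles a principle from secure distributed storage. Shah, Rashmi, Ramchandran and Kumar~\cite{SRRK} studied nodes that recover data from a set of \emph{helpers}, some of which lie. They observed that if a helper's message does not depend on who else is helping, then the number $p$ of liars to be tolerated can be chosen at run time, by hearing from $2p$ additional helpers. They call this \emph{on-demand security}. Our coded transfers share two of its properties. It works whenever the liars are a minority, even if they exceed a third. Also, with an MDS code of constant rate, the amount downloaded is nearly independent of $p$. Our protocol starts with many candidate outputs, each under weak protection. It repeatedly halves their number and doubles their protection, until one fully protected output remains.

The protocol has the following features.
\begin{itemize}
\item \textit{Near-optimal communication:} It sends $n^2\,\mathrm{polylog}\,n$ bits for one-bit inputs, which meets the lower bound up to the polylogarithmic factor.
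\item \textit{Optimal resilience with no error:} It is deterministic, and it is correct in every execution with $t<n/3$ faults. The adversary may be adaptive, all-seeing and computationally unbounded.
\end{itemize}

Section~\ref{sec:model} states the model and the results, and Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:frame} sets up the helper framework. Section~\ref{sec:approx} gives a protocol that is correct on all but a few coordinates. Section~\ref{sec:group} uses it to let groups of nodes agree even when somewhat more than a third of their members are faulty. Section~\ref{sec:main} assembles the full protocol, and Section~\ref{sec:disc} concludes.

\section{System Model, Our Approach, and Summary of the Results}\label{sec:model}

\subsection{Network and Threat Model}
There are $n\ge4$ nodes. Every pair is joined by an authenticated channel, and communication proceeds in synchronous rounds. Up to $t=\lfloor(n-1)/3\rfloor$ nodes are \emph{faulty} and behave arbitrarily. The others are \emph{honest}. The cost of a protocol is the worst-case number of bits sent by honest nodes. Our guarantees hold in every execution, so it makes no difference what the adversary sees or when it picks the faulty nodes.

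\begin{definition}[Interactive consistency]
Each node has an $L$-bit input. The honest nodes must output the same list of $n$ strings, whose $j$th entry is the input of node $j$ whenever node $j$ is honest.
\end{definition}

We solve a more general problem.

\begin{definition}[Parallel agreement]
Each node has a $K$-bit input. A coordinate is \emph{unanimous} if all honest inputs have the same bit there. A string is \emph{valid} if it has that bit in every unanimous coordinate. The honest nodes must output the same valid string.
\end{definition}

\subsection{Lower Bounds}
Dolev and Reischuk~\cite{DR} proved that a deterministic protocol sends $\Omega(t^2)$ messages in the worst case, even to broadcast the bit of one node. Interactive consistency therefore costs $\Omega(n^2)$ bits. In addition, every node has to learn $(n-1)L$ bits. This gives a bound of $\Omega(n^2L/\log n)$ for protocols with polynomially many rounds, where the logarithm allows for information conveyed by timing. The Appendix contains the short argument.

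\subsection{Summary of Our Results}
\begin{thm}[Parallel agreement]\label{thm:main}
For every $n\ge4$ and $K\ge1$, there is a deterministic protocol for parallel agreement that tolerates $t<n/3$ faults and sends
\[
O\big(nK\log n+n^2\log^4n\,(\log\log n)^2\big)
\]
bits. It takes $O(n\log n)$ rounds and polynomial local computation.
\end{thm}

\begin{cor}[Interactive consistency]\label{cor:ic}
Interactive consistency with $t<n/3$ faults can be solved deterministically with $O(n^2L\log n+n^2\log^5n)$ bits.
\end{cor}
\begin{IEEEproof}
Each node sends its input to all nodes. The nodes then run parallel agreement on the $K=nL$ bits that each has received. The coordinates belonging to an honest sender are unanimous.
\end{IEEEproof}

For $L=1$, and for all $L$ among protocols with polynomially many rounds, these bounds determine the cost of interactive consistency up to a polylogarithmic factor. Table~\ref{tab:cmp} compares them with earlier protocols.

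\begin{table}[t]
\centering
\caption{Error-free interactive consistency with $t<n/3$ and $L$-bit inputs.}
\label{tab:cmp}
\begin{tabular}{|l|l|l|l|}
\hline
Protocol & Bits & Rounds & Type\\
\hline
$nL$ copies of~\cite{BGP,CW} & $O(n^3L)$ & $O(n)$ & deterministic\\
$n$ copies of~\cite{Chen} & $O(n^2L+n^3\log n)$ & $O(n)$ & deterministic\\
\cite{AC} & $O(n^2L+n^3\log^2n)$, expected & $O(1)$, expected & randomized, private channels\\
This paper & $O(n^2L\log n+n^2\log^5n)$ & $O(n\log n)$ & deterministic\\
\hline
\end{tabular}
\end{table}

\subsection{Our Approach}
The construction has three stages.

First, we solve parallel agreement with a small number of wrong coordinates. Each coordinate is served by a small panel of helpers. A helper hears from all $n$ nodes, so it can exploit the exact inequality $n>3t$. A receiver only takes the median of the helpers' replies, so a panel needs nothing more than an honest majority. The result is a cheap public record on which all honest nodes agree, although a few honest entries may be altered.

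Second, short announcements on this record allow a group of nodes to agree on a long string when about $35\%$ of its members are faulty. This removes the obstacle to using committees.

Third, groups pass valid strings to groups of twice the size, using coded transfers. An altered announcement can spoil a group, but the next level outvotes spoiled groups in every coordinate at once. No error survives at the last level.

\subsection{Other Applications}
\subsubsection{Simulating a Broadcast Channel}
Corollary~\ref{cor:ic} implements a round in which every node broadcasts $L$ bits. For $L=\mathrm{polylog}\,n$, such a round costs only a polylogarithmic factor more than the broadcast of a single bit.

\subsubsection{Arbitrary Validity Conditions}
An \emph{agreement problem} assigns a set of admissible decisions to each possible honest set together with its inputs. The honest nodes must output a common admissible decision. Civit et al.~\cite{Expensive} proved that such a problem requires $\Omega(t^2)$ messages unless a single decision is always admissible. They also observed that solvable problems reduce to interactive consistency. Their lower bound is thus nearly tight for all problems on short inputs.

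\begin{cor}
Suppose that an agreement problem on $L$-bit inputs is solved by some deterministic protocol $\Pi$ against $t<n/3$ faults. Then it can be solved with $O(n^2L\log n+n^2\log^5n)$ bits.
\end{cor}
\begin{IEEEproof}
The nodes run interactive consistency. Each then simulates $\Pi$ locally on the agreed inputs, with no faults, and outputs the decision. The simulated run is also a run with the true honest set and inputs, in which the faulty nodes happen to follow $\Pi$. Its decision is therefore admissible.
\end{IEEEproof}

\subsection{Notational Conventions}
We write $[m]=\{1,\ldots,m\}$ and take logarithms to base $2$. Every message has a length and a round that are fixed in advance. A missing or malformed message is read as all zeros. Sets of helpers are lists in which a node may appear more than once. Each entry of such a list is a \emph{seat}, and a seat is honest if its node is. A node acts separately for each of its seats.

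\section{Related Literature}\label{sec:lit}

\subsection{Error-free Agreement}
Berman, Garay and Perry~\cite{BGP} and Coan and Welch~\cite{CW} obtained quadratic binary agreement by recursively splitting the nodes. We use the same recursion in Section~\ref{sec:select}. Its use with a validity test follows Civit et al.~\cite{Validated}. Chen~\cite{Chen} showed how to agree on one $K$-bit string with $O(nK+n^2\log n)$ bits. That protocol promises nothing about its output when the honest inputs differ, and hence does not solve parallel agreement. Abraham et al.~\cite{AAPP} and Asharov and Chandramouli~\cite{AC} run $n$ broadcasts in constant expected time, with communication that is at least cubic.

\subsection{Committees and Parallel Agreement}
Simulating reliable parties by committees goes back to Bracha~\cite{Bracha}. A recent use is due to Mizrahi and Wattenhofer~\cite{MW}. The work closest to ours is that of Dufay, Ghinea and Paramonov~\cite{DGP}. They merge committees chosen by extractor graphs to solve convex agreement, and with it parallel agreement, at cost $O(nK\log n)$ for long enough inputs. The hierarchy of Section~\ref{sec:main} follows the same plan. Their bounds involve a security parameter, and their resilience falls short of the optimum by a constant fraction of $n$. The new element here is the combination of Sections~\ref{sec:approx} and~\ref{sec:group}, which lets such a hierarchy run without error at $n=3t+1$. With cryptography and a trusted setup, near-quadratic parallel broadcast is also known~\cite{TLP}.

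Two further ingredients are adapted from earlier work. The trimmed midpoint of Section~\ref{sec:narrow} is a standard rule for approximate agreement, in the line of Dolev et al.~\cite{DLPSW}. Identifying a long string through short public messages is in the spirit of the broadcast amplification of Hirt, Maurer and Raykov~\cite{HMR}.

\subsection{Secure Distributed Storage}
The codes of~\cite{SRRK} are built on the product-matrix framework of~\cite{RSK}. They protect the repair and the reconstruction of data that was encoded correctly in the first place. They do not address how nodes that disagree can arrive at common data. Our transfers resemble the on-demand repair algorithm of~\cite{SRRK} and have the same decoding step. We do not need its symmetric message matrices. Similar coded transfers are used in agreement protocols, for example in~\cite{DXR}.

\section{The Helper Framework}\label{sec:frame}

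\subsection{Transferring a String}
Suppose that $m$ helper seats are meant to hold a $K$-bit string $y$. Set the protection level to $p=\lfloor2m/5\rfloor$, and let $d=m-2p\ge m/5$. Take a field of size $2^w$ with $w=\lceil\log(m+1)\rceil$. Let $\psi_1^T,\ldots,\psi_m^T$ be the rows of an $m\times d$ Vandermonde matrix with distinct evaluation points.

Helper $a$ cuts its string into $\lceil K/(dw)\rceil$ stripes of $d$ field elements. For each stripe $\mu$, it sends $\psi_a^T\mu$ to the receiver. The receiver decodes each stripe, correcting up to $p$ errors, and outputs zeros if decoding fails. We call this operation a \emph{transfer}.

\begin{lem}[Transfer]\label{lem:transfer}
A transfer costs at most $5K+mw$ bits per receiver. If at least $3m/5$ of the helpers are honest and hold $y$, then every honest receiver outputs $y$.
\end{lem}
\begin{IEEEproof}
The cost is $mw\lceil K/(dw)\rceil\le5K+mw$. The symbols of a stripe form a codeword of a $[d+2p,\,d]$ MDS code, whose distance is $2p+1$. At most $\lfloor2m/5\rfloor=p$ of them are wrong.
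\end{IEEEproof}

This is the decoding step of the secure repair in~\cite{SRRK}, with $\mu$ in the role of the lost data. The term $5K$ in the cost does not grow with $p$.

\subsection{Choosing the Helpers}
We select helpers using the following graphs.

\begin{thm}[\cite{MSS,Cohen}]\label{thm:graphs}
For all $m\ge1$ and $c\ge3$, there is a $c$-regular bipartite multigraph with $m$ vertices on each side such that all singular values of its biadjacency matrix, other than the largest, are at most $2\sqrt{c-1}$. It can be constructed deterministically in polynomial time.
\end{thm}

Fix such a graph for each $m$ and $c$, and label each side by $[m]$. Write $\Gamma_{m,c}(a)$ for the list of the $c$ neighbors of the left vertex $a$. The following standard consequences are proved in the Appendix.

\begin{lem}[Sampling and mixing]\label{lem:sample}
\mbox{}
\begin{enumerate}
\item[(a)] Let $B\subseteq[m]$ and $\epsilon>0$. At most $4|B|/(c\epsilon^2)$ of the lists $\Gamma_{m,c}(a)$ have more than $(|B|/m+\epsilon)c$ entries in $B$.
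\item[(b)] The number of edges between a set $S$ of left vertices and a set $T$ of right vertices is at least $c|S||T|/m-2\sqrt{c|S||T|}$.
\end{enumerate}
\end{lem}

\subsection{Agreeing on a Single String}
We use one agreement protocol as a black box.

\begin{thm}[\cite{Chen}, with~\cite{BGP}]\label{thm:ba}
There is a deterministic polynomial-time protocol for $m$ nodes with $K$-bit inputs that takes $O(m)$ rounds and sends $O(mK+m^2\log m)$ bits. If fewer than $m/3$ of the nodes are faulty, then all honest nodes output the same string. If, in addition, all honest inputs equal $y$, then the output is $y$.
\end{thm}

We read the default output of this protocol as the zero string. Its round and bit bounds come from a fixed schedule of messages, so they hold however many participants are faulty.

\section{Agreement on All but a Few Coordinates}\label{sec:approx}
In this section the inputs have $J\ge n$ bits, and we allow $E$ wrong coordinates, where $0<E\le J$. Define
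\[
h=\lceil\log n\rceil,\qquad \lambda=\frac{(2h+3)J}{E},\qquad \eta=\frac{J}{\lambda},\qquad p=\lceil132\lambda\rceil,\qquad R=\lceil\log(2\lambda)\rceil .
\]
The protection level $p$ is thus set by the accuracy that is demanded. The nodes first bring their vectors close together, and then select one vector near all of them.

\subsection{Algorithm for Narrowing the Disagreement}\label{sec:narrow}
Distribute the $J$ coordinates evenly among the $n$ lists $\Gamma_{n,2p+1}(a)$. The list assigned to a coordinate is its \emph{panel} of helpers. Each node $i$ keeps a vector $x_i\in[0,1]^J$, initially equal to its input. The following steps are repeated $R$ times, for all coordinates $j$ in parallel.
\begin{enumerate}
\item Each node $i$ sends $x_i[j]$ to the panel of $j$.
\item Each helper discards the $t$ smallest and the $t$ largest of the $n$ numbers it received. It sends the average of the smallest and the largest remaining numbers to all nodes.
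\item Each node $i$ sets $x_i[j]$ to the median of the $2p+1$ replies.
\end{enumerate}
In the $\rho$th repetition, the messages of Step~1 are multiples of $2^{1-\rho}$ in $[0,1]$, and those of Step~2 are multiples of $2^{-\rho}$ in $[0,1]$. Each fits in $R+1$ bits. A helper's reply does not depend on the rest of the panel, so the members of a panel never have to agree among themselves.

Call a coordinate \emph{exposed} if its panel has more than $p$ faulty seats.

\begin{lem}[Narrowing]\label{lem:narrow}
At most $\eta/2$ coordinates are exposed. At the end of the algorithm, $\|x_i-x_{i'}\|_1\le\eta$ for all honest $i$ and $i'$. In a unanimous coordinate that is not exposed, every honest node still holds its input bit.
\end{lem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:sample}(a) to the set of faulty nodes with $\epsilon=1/7$. Since $1/3+1/7<1/2$, at most $66n/(2p+1)$ panels have a faulty majority. Each panel serves at most $2J/n$ coordinates. The number of exposed coordinates is therefore at most $132J/(2p+1)\le\eta/2$.

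Consider one repetition for a coordinate that is not exposed. Let $u$ and $v$ be the smallest and the largest honest values, and let $z$ be the $(t+1)$th smallest honest value. There are at least $2t+1$ honest nodes, so at least $t+1$ honest values are at most $z$, and at least $t+1$ are at least $z$. After an honest helper discards $t$ numbers at each end, its smallest remaining number lies in $[u,z]$ and its largest lies in $[z,v]$. Its reply thus lies in
\[
\Big[\frac{u+z}{2},\ \frac{z+v}{2}\Big].
\]
At least $p+1$ replies are honest, so every honest node's median lies in this interval too. The interval is contained in $[u,v]$ and has half its length.

It follows that unanimous values are preserved, and that the final honest values differ by at most $2^{-R}$. An exposed coordinate contributes at most $1$ to the distance. Hence $\|x_i-x_{i'}\|_1\le J2^{-R}+\eta/2\le\eta$.
\end{IEEEproof}

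\subsection{Algorithm for Selecting a Common Vector}\label{sec:select}
We now treat each $x_i$ as a string of $J(R+1)$ bits. Conversely, any string of that length is read as a vector of nonnegative multiples of $2^{-R}$.

For a set $A$ of nodes, let $h(A)=\lceil\log|A|\rceil$. The procedure $\mathrm{Select}(A)$ is defined recursively. If $A=\{i\}$, then node $i$ outputs $x_i$. Otherwise, $A$ is split into two parts $A_1$ and $A_2$ whose sizes differ by at most one, and the following steps are run.
\begin{enumerate}
\item The two parts run $\mathrm{Select}(A_1)$ and $\mathrm{Select}(A_2)$ in parallel.
\item For $s=1,2$, the part $A_s$ transfers its output to every node of $A$. The nodes of $A$ apply Theorem~\ref{thm:ba} to the strings they obtained. Call the result $w_s$.
\item Node $i\in A$ votes $1$ if $\|w_1-x_i\|_1\le h(A)\,\eta$, and votes $0$ otherwise. The nodes of $A$ apply Theorem~\ref{thm:ba} to their votes. They output $w_1$ if the result is $1$, and $w_2$ otherwise.
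\end{enumerate}

\begin{lem}[Selection]\label{lem:select}
Suppose that fewer than $|A|/3$ nodes of $A$ are faulty. Then the honest nodes of $A$ output a common vector $w$, and $\|w-x_i\|_1\le(h(A)+1)\eta$ for every honest node $i\in[n]$.
\end{lem}
\begin{IEEEproof}
We use induction on $|A|$. The case $|A|=1$ is Lemma~\ref{lem:narrow}.

For $|A|>1$, Theorem~\ref{thm:ba} ensures that the honest nodes of $A$ obtain the same $w_1$, the same $w_2$ and the same result of the vote. Call a part \emph{fit} if fewer than a third of its nodes are faulty. At least one part is fit. If $A_s$ is fit, then $w_s$ is the common output of $A_s$, by Lemma~\ref{lem:transfer} and Theorem~\ref{thm:ba}. Since $h(A_s)\le h(A)-1$, this vector is within $h(A)\eta$ of every honest $x_i$.

If the result of the vote is $1$, then some honest node voted $1$. By Lemma~\ref{lem:narrow}, $w_1$ is then within $(h(A)+1)\eta$ of every honest $x_i$. If the result is $0$, then some honest node voted $0$. In that case $A_1$ is not fit, so $A_2$ is fit and $w_2$ satisfies the claim.
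\end{IEEEproof}

\subsection{Accuracy and Cost}
\begin{thm}[Agreement with few errors]\label{thm:approx}
There is a deterministic protocol in which all honest nodes output the same $J$-bit string, and this string is wrong in at most $E$ unanimous coordinates. It sends $O(nJ\lambda\log^2\lambda)$ bits in $O(n+\log\lambda)$ rounds.
\end{thm}
\begin{IEEEproof}
The nodes run the narrowing algorithm and then $\mathrm{Select}([n])$. They output $1$ in the coordinates where the selected vector $w$ exceeds $1/2$, and $0$ elsewhere.

Fix an honest node $i$. If a unanimous coordinate $j$ is wrong, then either $j$ is exposed or $|w[j]-x_i[j]|\ge1/2$. By Lemmas~\ref{lem:narrow} and~\ref{lem:select}, the number of such coordinates is at most $\eta/2+2(h+1)\eta\le E$.

Narrowing sends at most $2nJ(2p+1)(R+1)R$ bits. In the recursion, a set $A$ spends $O(|A|JR+|A|^2\log|A|)$ bits and $O(|A|)$ rounds outside its recursive calls. These sum to $O(nJR\log n+n^2\log n)$ bits and $O(n)$ rounds. The stated bound covers both terms, because $J\ge n$ and $\lambda\ge\log n$.
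\end{IEEEproof}

We use this theorem in the following form. In an \emph{announcement step}, various seats have bits to publish, in a format fixed in advance, with $J=O(n\log n)$ bits in total. Each seat sends its bits to all nodes. The nodes then apply Theorem~\ref{thm:approx} to what they received, padded to at least $n$ bits, with $E=n/10^4$. The bits of honest seats are unanimous coordinates, and $\lambda=O(\log^2n)$. This gives the following.

\begin{cor}[Announcements]\label{cor:announce}
After an announcement step, all honest nodes hold the same record of the announcements. At most $n/10^4$ bits announced by honest seats are altered in this record. The step takes $O(n^2\log^3n\,(\log\log n)^2)$ bits and $O(n)$ rounds.
\end{cor}

From here on, any reference to what a seat announced means its entry in the common record.

\section{Agreement within Committees and Groups}\label{sec:group}
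In this section the strings have $K\le n^3$ bits. Fix the constant $D=2^{24}$, which we have not tried to optimize. Let $N$ be the power of two with $n/2<N\le n$. For $a\in[N]$, \emph{committee} $a$ consists of the $D$ seats in the list $\Gamma_{n,D}(a)$. A \emph{group} is a set of committees, and its seats are all the seats of those committees.

The algorithms below use three announcement steps in total. Many instances will run side by side and share these three steps.

\begin{definition}[Reliable committee, sound group]
Given the three announcement steps, a committee is \emph{reliable} if at most $0.35D$ of its seats are faulty and no announcement of any of its honest seats is altered. A group is \emph{sound} if at most $1/100$ of its committees are unreliable.
\end{definition}

\begin{lem}\label{lem:reliable}
At most $N/800$ committees are unreliable.
\end{lem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:sample}(a) to the faulty nodes with $\epsilon=1/60$. At most $4800n/D<N/1600$ committees have more than $0.35D$ faulty seats. By Corollary~\ref{cor:announce}, at most $3n/10^4<N/1600$ bits of honest seats are altered. Each such bit belongs to one seat, and so affects one committee.
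\end{IEEEproof}

\subsection{Algorithm for a Committee}
Each seat $i$ of the committee starts with a $K$-bit string $y_i$.
\begin{enumerate}
\item Each seat sends its string to all seats of the committee. Let $Y_i$ be the set of strings that seat $i$ receives, including its own.
\item Seat $i$ announces $D$ positions in $[K]$, with repetitions allowed, such that any two distinct strings of $Y_i$ differ in one of them. Let $I$ be the list of all $D^2$ positions announced by the committee.
\item Seat $i$ announces the restriction of $y_i$ to $I$.
\item Suppose that more than $D/2$ seats announced the same restriction $\sigma$. Then seat $i$ outputs the member of $Y_i$ whose restriction is $\sigma$, provided there is exactly one. In every other case it outputs the zero string.
\end{enumerate}
The positions in Step~2 are easy to find. As long as two distinct strings agree on all positions chosen so far, add a position where they differ. Each addition increases the number of distinct restrictions, so at most $D-1$ positions are needed.

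\begin{lem}[Committee agreement]\label{lem:committee}
The honest seats of a reliable committee output the same string. If they all start with $y$, then they output $y$.
\end{lem}
\begin{IEEEproof}
All honest seats see the same announcements. If no restriction has a majority, they all output zero. Otherwise, the majority for $\sigma$ includes an honest seat $i_0$. Its announcement is unaltered, so $y_{i_0}$ has restriction $\sigma$.

For every honest seat $i$, the set $Y_i$ contains $y_{i_0}$. The list $I$ includes the positions chosen by $i$, so no other member of $Y_i$ has the same restriction. Hence seat $i$ outputs $y_{i_0}$. If all honest seats start with $y$, then they form a majority for its restriction, and $y_{i_0}=y$.
\end{IEEEproof}

\begin{example}
Consider three seats, of which the third is faulty. Ordinary agreement is impossible for them. Let $y_1=0110$ and $y_2=0011$, and let the faulty seat send $0111$ to seat~1 and $0110$ to seat~2. Seat~1 names positions $2$ and $4$, and seat~2 names position $2$. Suppose that the faulty seat names no new position. The honest seats then announce the restrictions $10$ and $01$. If the faulty seat announces $10$, both output $0110$. If it announces $01$, both output $0011$. Otherwise both output $0000$.
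\end{example}

\subsection{Algorithm for a Group}
Let $G$ be a group of $g$ committees, numbered by $[g]$. Each seat of $G$ starts with a $K$-bit string. We regard the edges of $\Gamma_{g,D}$ as $gD$ ordered pairs $(a,b)$ of committees.
\begin{enumerate}
\item Each committee runs the committee algorithm, and each seat replaces its string by the output.
\item For each edge $(a,b)$, every seat of $b$ sends its string to every seat of $a$. Each seat of $a$ announces a bit, which is $1$ if more than $D/2$ of the strings received from $b$ equal its own. The edge is \emph{flagged} unless more than $D/2$ seats of $a$ announce $1$.
\item If more than $gD/50$ edges are flagged, every seat outputs the zero string. Otherwise, the $gD$ seats of $G$ act as the helpers of a transfer to each seat of $G$, and every seat outputs what it decodes.
\end{enumerate}

\begin{thm}[Group agreement]\label{thm:group}
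All honest seats of a sound group output the same string. If they all start with $y$, then they output $y$.
\end{thm}
\begin{IEEEproof}
By Lemma~\ref{lem:committee}, each reliable committee has a well-defined string after Step~1. Such a committee also has an honest majority whose announcements are unaltered. An edge between two reliable committees is therefore flagged if and only if their strings differ.

The flags are computed from the common record, so all honest seats take the same branch in Step~3. In the first branch they all output zero. Suppose that they take the second branch. We claim that at least $0.95g$ reliable committees have the same string.

Assume otherwise. Divide the reliable committees, of which there are at least $0.99g$, into classes according to their strings. The classes can be split into two sets $S$ and $T$, each containing at least $0.04g$ committees. Indeed, if some class has size at least $0.04g$, take it as $S$. If not, add classes to $S$ until its size first reaches $0.04g$, at which point it is below $0.08g$. In both cases $T$ consists of the remaining reliable committees. We then have $0.038g^2\le|S||T|\le g^2/4$. By Lemma~\ref{lem:sample}(b), the number of edges from $S$ to $T$ is at least
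\[
\big(0.038-D^{-1/2}\big)\,gD>gD/50 .
\]
All these edges are flagged, which contradicts the choice of branch and proves the claim.

The common string is thus held by at least $0.95\cdot0.65\,gD>3gD/5$ honest seats. By Lemma~\ref{lem:transfer}, every honest seat of $G$ decodes it. This includes the honest seats of unreliable committees.

Finally, suppose that all honest seats start with $y$. Then every reliable committee has the string $y$, and a flagged edge must have an unreliable endpoint. There are at most $2D\cdot g/100=gD/50$ such edges. Hence the second branch is taken, and the string decoded is $y$.
\end{IEEEproof}

\section{Agreement on All Coordinates}\label{sec:main}
We now prove Theorem~\ref{thm:main}. We assume $K\le n^3$ until the end of the section.

\subsection{Algorithm}
The protocol has levels $r=0,1,\ldots,\log N$. At level $r$, the committees are partitioned into $M_r=N/2^r$ groups of $2^r$ consecutive committees. Each group is given a list of $D$ \emph{sources}.
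\begin{itemize}
\item At level $0$, a group is a single committee. Its sources are its own $D$ seats. Each of these is viewed as a set of one helper, holding the input of its node.
\item At level $r\ge1$, the sources of group $a\in[M_r]$ are the groups of level $r-1$ listed in $\Gamma_{2M_r,D}(a)$.
\end{itemize}

The levels are run in order. Within a level, all groups $G$ perform the following steps in parallel.
\begin{enumerate}
\item Each source of $G$ transfers its string to every seat of $G$.
\item For each source separately, $G$ runs the group algorithm on the strings obtained from that source.
\item Each seat of $G$ takes the coordinatewise majority of its $D$ outputs, breaking ties toward $0$. The result is its string for this level.
\end{enumerate}
All instances of the group algorithm at one level share the same three announcement steps. The last level has a single group. This group transfers its string to all $n$ nodes, and each node outputs what it decodes.

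\subsection{Correctness}
Call a group, or a source of level $0$, \emph{good} if at least $3/5$ of its seats are honest and all its honest seats hold the same valid string. The input of an honest node is valid, so an honest seat is a good source at level $0$.

\begin{lem}\label{lem:merge}
If a group is sound at its level, and more than half of its sources are good, then it is good.
\end{lem}
\begin{IEEEproof}
At least $0.99\cdot0.65>3/5$ of the seats of a sound group are honest. By Theorem~\ref{thm:group}, these seats end Step~2 with the same list of $D$ strings, whatever the other sources have sent. They therefore compute the same majority.

For a good source, Lemma~\ref{lem:transfer} delivers its string to every honest seat, and Theorem~\ref{thm:group} preserves that string. More than half of the $D$ strings are thus valid. In each unanimous coordinate they all carry the correct bit, so the majority is valid.
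\end{IEEEproof}

\begin{lem}\label{lem:levels}
At every level $r$, at most $M_r/4$ groups are not good.
\end{lem}
\begin{IEEEproof}
An unsound group of level $r$ contains more than $2^r/100$ committees that are unreliable at that level. By Lemma~\ref{lem:reliable}, at most $M_r/8$ groups are unsound.

At level $0$, a sound group is a reliable committee. Most of its sources are then honest, so it is good by Lemma~\ref{lem:merge}.

Let $r\ge1$, and let $B$ be the set of groups of level $r-1$ that are not good. By induction, $|B|\le M_r/2$, which is a quarter of the $2M_r$ groups of that level. Apply Lemma~\ref{lem:sample}(a) with $\epsilon=1/5$. At most $100|B|/D\le M_r/8$ groups of level $r$ have more than $0.45D$ sources in $B$. By Lemma~\ref{lem:merge}, every sound group other than these is good. At most $M_r/8+M_r/8$ groups are therefore not good.
\end{IEEEproof}

At the last level $M_r=1$, so Lemma~\ref{lem:levels} shows that the single group is good. By Lemma~\ref{lem:transfer}, every honest node outputs its valid string. This holds also for nodes whose announcements were altered along the way.

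\subsection{Cost}
Each level has $ND=O(n)$ seats. A seat at level $r$ receives $2D$ transfers, each from at most $2^rD$ helpers. By Lemma~\ref{lem:transfer}, these cost $O(K+2^r\log n)$ bits. The seat also receives $O(1)$ whole strings in the committee and group algorithms. Summing over the seats and the levels, and adding the final transfer, gives $O(nK\log n+n^2\log n)$ bits.

In an announcement step, each seat announces $O(\log n)$ bits, because $D$ is a constant and $K\le n^3$. The total is $O(n\log n)$ bits, as Corollary~\ref{cor:announce} requires. There are $3(\log N+1)$ announcement steps. Together they take $O(n^2\log^4n\,(\log\log n)^2)$ bits and $O(n\log n)$ rounds. The remaining steps take $O(1)$ rounds per level.

The graphs of Theorem~\ref{thm:graphs}, the decoding of Reed--Solomon codes and all other local operations need only polynomial time.

If $K>n^3$, split the coordinates into $\lceil K/n^3\rceil$ blocks of size at most $n^3$, and process the blocks side by side. Each block costs $O(n^4\log n)$ bits, for a total of $O(nK\log n)$. This completes the proof of Theorem~\ref{thm:main}.\hfill$\blacksquare$

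\begin{remark}[Numerical inputs]
Suppose that the $K$ input bits encode a vector of integers. Call a vector valid if each entry lies between the smallest and the largest honest inputs for that entry. Replace the majority in Step~3 by the entrywise median. Lemma~\ref{lem:merge} continues to hold, and validity is used nowhere else. The same cost therefore suffices for agreement on a vector that lies within the honest range in every entry.
\end{remark}

\section{Discussion}\label{sec:disc}
The threshold $n/3$ is needed for agreement, but a receiver can correct errors as long as the faulty helpers are a minority. Our protocol keeps these two tasks apart. The exact threshold is used only in Section~\ref{sec:approx}, on short announcements of which a few may be wrong. The long strings are handled entirely by coded transfers and honest majorities, where there is room to spare.

We have determined the communication cost of error-free interactive consistency only up to a polylogarithmic factor. Whether $O(n^2)$ bits suffice for one-bit inputs remains open. Our protocol takes $O(n\log n)$ rounds, where $t+1$ suffice if communication is unrestricted. Its constants are far too large for practical use. It also relies on synchrony, and we do not know whether the asynchronous counterpart of the problem, agreement on a core set, admits a similar bound at optimal resilience.

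\appendix
\begin{IEEEproof}[Proof of Lemma~\ref{lem:sample}]
Let $W$ be the biadjacency matrix. The all-ones vector $\mathbf 1$ is its top singular vector on both sides, with singular value $c$. For $B\subseteq[m]$, the vector $u_B=\mathbf 1_B-(|B|/m)\mathbf 1$ is orthogonal to $\mathbf 1$ and satisfies $\|u_B\|_2^2\le|B|$. Hence $\|Wu_B\|_2^2\le4c|B|$.

Entry $a$ of $Wu_B$ is the number of entries of $\Gamma_{m,c}(a)$ in $B$, minus $c|B|/m$. At most $4c|B|/(\epsilon c)^2$ entries of $Wu_B$ can exceed $\epsilon c$, which proves (a). For (b), the number of edges is
\[
\mathbf 1_S^TW\mathbf 1_T=\frac{c|S||T|}{m}+\mathbf 1_S^TWu_T ,
\]
and the last term is at least $-2\sqrt{c|S||T|}$ by the Cauchy--Schwarz inequality.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the counting bound of Section~\ref{sec:model}]
Consider a deterministic protocol for interactive consistency with at most $\tau$ rounds, run with no faults. Describe the traffic into a node by listing each received bit together with its sender and its round. There are at most $(2n\tau)^{b+1}$ lists containing at most $b$ bits.

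Fix the node's own input. The $2^{(n-1)L}$ choices of the other inputs must produce distinct lists. For at least half of these choices, the number $b$ of bits received therefore satisfies
\[
b+1\ge\frac{(n-1)L-1}{\log(2n\tau)} .
\]
Averaging over uniformly random inputs and summing over the nodes shows that some execution sends $\Omega(n^2L/\log(n\tau))-O(n)$ bits. For $\tau$ polynomial in $n$, this is $\Omega(n^2L/\log n)$.
\end{IEEEproof}

\end{document}
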